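\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Replacement of fixed sets with arbitrary oriented monodromy: The $2\rho$ theorem and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{{\bb Z}}
\newcommand{\R}{{\bb R}}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction and Main Results}

Let $F$ be a component of the fixed set of a $G$-manifold $M$, and let $F'$ be simple homotopy equivalent to $F$. To replace $F$ by $F'$ is to find a $G$-manifold, isovariantly simple homotopy equivalent to $M$, in which $F'$ takes the place of $F$. The model is the theorem of Browder, Casson, Haefliger, Sullivan and Wall (\cite{Wa1}, Corollary 11.3.1), by which a submanifold of codimension at least three can always be replaced.

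For group actions the answer depends on the normal representation \cite{CW}. The most general positive result is the $2\rho$ theorem of Cappell, Weinberger and Yan \cite{CWY1}, which has two hypotheses. The normal representation must be twice a complex representation, and the action must be a complex $G$-vector bundle near a $1$-skeleton of $F$. They expected the second hypothesis to be unnecessary for abelian groups. We remove it for all compact Lie groups and weaken the first. For connected groups we also prove a converse.

We write $S(\rho)$ for the unit sphere of a representation, and ${\mc S}^G(M)={\mc S}(M/G)$ for the topological isovariant structure set, or for its spectrum \cite{We}. Structures may be homology manifolds, as in \cite{CWY1}.

\medskip

\noindent{\bf Note}: Subgroups are closed. We call $F$ {\em normally orientable} if $w_1(M^H)|_F=w_1(F)$ for every subgroup $H$. This follows from the standing assumption of \cite{CWY1} that all fixed sets are orientable.

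\bigskip

\noindent{\bf Main Theorem}
{\it Let a compact Lie group $G$ act locally linearly on a closed topological manifold $M$, and let $F$ be a normally orientable component of the fixed set, of dimension at least $5$. Suppose the normal representation is $\sigma\oplus\sigma'$, where $S(\sigma)$ and $S(\sigma')$ are equivariantly homotopy equivalent and $\dim\sigma^H$ is even for every $H$. Then the restriction ${\mc S}^G(M)\to{\mc S}(F)$ is split surjective.

In particular, $F$ can be replaced whenever its normal representation is twice a complex representation. No condition near a $1$-skeleton and no gap hypothesis is needed.}

\bigskip

\noindent{\bf Remark 1}: If $F'$ is a manifold, the new action can be taken locally linear, with the same normal representation.

\medskip

\noindent{\bf Remark 2}: As in \cite{CWY1}, replacement also holds when $\dim F$ is $3$ or $4$.

\medskip

Both extensions apply already to smooth actions. Let $G$ be dihedral of order $10$, and let $\tau$ be the sum of its two irreducible $2$-dimensional representations. The fixed subspaces of $\tau$ have dimension $4$, $2$ or $0$. So the theorem applies to $2\tau$, which is not twice a complex representation. It also applies to the normal bundle $\tau\otimes(\ell\oplus\R^3)$ for a nontrivial real line bundle $\ell$. This has fibre $4\tau$, but no invariant complex structure over a $1$-skeleton.

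For the converse it suffices to test product actions. Say that a representation $\rho$ with $\rho^G=0$ {\em has replacement} if
\[
{\mc S}^G(F\times S(\rho\oplus\R))\to{\mc S}(F)\oplus{\mc S}(F)
\]
is onto for every closed manifold $F$ of dimension at least $5$.

\bigskip

\noindent{\bf Theorem 1}
{\it Let $G$ be connected and $\rho^G=0$. Then $\rho$ is twice a complex representation if and only if, for every subgroup $K$, the $K$-representation $\rho\ominus\rho^K$ is zero or has replacement. If $G$ is a torus, it is enough to take $K=G$.}

\bigskip

In \cite{CWY1} it is asked whether topological replacement is always possible for semi-free actions of quaternionic groups. The answer is no.

\bigskip

\noindent{\bf Theorem 2}
{\it Let $G$ be a finite group with quaternionic Sylow $2$-subgroup, acting freely on $S(\rho)$. If $\dim\rho\equiv4$ mod $8$, then $\rho$ does not have replacement. It fails for $F=\R P^5\#\R P^5$.}

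\bigskip

These results stop short of a classification for disconnected groups. There the hypothesis of the main theorem is not necessary, as groups of odd order show. We also make no claim in the PL category.

Section 2 compares the results with earlier ones. Section 3 puts stratified surgery in the form we need. The main theorem and Theorem 1 are proved in section 4, and Theorem 2 in section 5.

\section{Review of Previous Results}

Cappell and Weinberger \cite{CW} proved replacement for groups of odd order, when no stratum has codimension two in another and the action is smoothable near a $1$-skeleton. They also showed that for semi-free circle actions, replacement holds in codimension $0$ mod $4$ and fails in codimension $2$ mod $4$. Replacement for fixed sets of proper subgroups in multiaxial actions is studied in \cite{CWY2}.

The hypothesis on the $1$-skeleton excludes monodromy of the isovariant normal structure. Theorem 2 of \cite{CWY1} removes it in two cases: for cyclic groups under the small gap hypothesis, and for general groups under the strong gap hypothesis. The strong gap makes the monodromy isovariantly trivial, and for cyclic groups one reaches that range by periodicity. As explained there, this fails for most representations of $\Z_p\times\Z_p$, so a statement made in \cite{CW} for all abelian groups was left unproved.

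We do not try to trivialize the monodromy. We show instead that it preserves a middle dimensional sphere $\sigma\cup\infty$, together with its self-duality, up to homotopy in a suitable category of chain complexes. Quadratic $L$-theory sees no more than this.

Several ideas are borrowed. A middle dimensional sphere also underlies the periodicity spaces of Weinberger and Yan \cite{WY}, which adapt the symmetric square of Farrell and Jones \cite{FJ}. That quadratic transfers need only data up to homotopy is due to L\"uck and Ranicki \cite{LR}. Our use of sheaves follows Lurie's account of Ranicki's theory \cite{Lu2}. Lemma \ref{local} is a standard calculation with conic sheaves (\cite{KS}, \S3.7), and Lemma \ref{hopf} is a stratified version of the equivariant Hopf theorem (\cite{tD}, II.4).

Finally, Theorem 4 of \cite{CWY1} gives topological replacement for semi-free quaternionic actions when $F$ is simply connected and has no $2$-torsion in its cohomology. Our Theorem 2 shows that some restriction on $F$ is needed.

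\section{Review of Previous Methods}

The proof in \cite{CWY1} identifies a transfer with the product by $S(\rho)/G$, and shows that this product vanishes by a $\pi$-$\pi$ argument. The first step is where the $1$-skeleton enters. We use the same classification theorem as that proof, but in algebraic form.

Let $X$ be the orbit space of a locally linear action, stratified by orbit type. A {\em chart} is the image $O\subset X$ of a linear tube. It is the product of a Euclidean space and an open cone, and has a center $y$. Sheaves take values in the derived $\infty$-category of $\Z$, with homological grading. A sheaf is {\em constructible} if it is locally constant on each stratum; its stalks need not be finitely generated.

We use the following facts (\cite{Lu1}, Appendix A; \cite{PT}, Theorems 2 and 3). Constructible sheaves are the same as functors on the exit path $\infty$-category, and are closed under limits and colimits. For constructible $Q$ we have $\Gamma(O;Q)=Q_y$. An inclusion of charts centered on the same stratum induces an equivalence on constructible sheaves. By the local product structure, the dualizing sheaf is constructible, and constructibility is preserved by $\otimes$, by sheaf Hom, and by direct image from a union of strata.

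Thus every sheaf $P$ has a universal map $P\to P^\sharp$ to a constructible sheaf, called its {\em reflection}. By adjunction, reflection commutes with restriction to a locally closed union of strata. For constructible $Q$ we also have
\begin{equation}\label{refl}
\Gamma_c(X;P\otimes Q)\simeq\Gamma_c(X;P^\sharp\otimes Q).
\end{equation}
Indeed, by Verdier duality, maps from the left side to a complex $E$ are maps from $P$ to the constructible sheaf ${\mc H}om(Q,p^!E)$, where $p$ is the map to a point.

For locally closed $A\subset X$, write $[A]=(\Z_A)^\sharp$. Let ${\mc B}(X)$ be the category of compact objects among constructible sheaves. It is generated by the objects $[O]$, since these corepresent stalks. Put
\[
B(P,Q)=\Gamma_c(X;P\otimes Q).
\]
For a chart $O$ with center $y$,
\[
\map([O],Q)=Q_y=B([y],Q),\qquad \map([y],Q)=\Gamma_c(O;Q)=B([O],Q).
\]
Both identifications come from the class $1\in\Gamma_c(X;\Z_O\otimes\Z_y)$. So $B$ is a perfect symmetric pairing, and its duality $D$ exchanges $[O]$ and $[y]$.

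An open inclusion $j$ induces $P\mapsto(j_!P)^\sharp$, and a closed union of strata $Z$ gives a restriction functor. Both respect the pairs $([O],[y])$, and so preserve duality. The sequence ${\mc B}(X-Z)\to{\mc B}(X)\to{\mc B}(Z)$ is a split Verdier sequence. Let ${\bb L}(X)$ be the quadratic $L$-theory of ${\mc B}(X)$ with decoration $-\infty$, and let ${\bb K}(X)$ be its nonconnective $K$-theory \cite{C9}.

We need the {\em algebraic $\pi$-$\pi$ theorem}: for a connective ring spectrum $R$ with involution, $R\to\pi_0R$ induces an equivalence on quadratic $L$-theory (\cite{C9}, III, Corollary 1.2.33). Applying it to $R[\Z^k]$ gives the lower decorations. The same map is an isomorphism on $K_i$ for $i\le1$ (for negative $i$, see \cite{BGT}, Theorem 9.53).

\begin{lemma}\label{compare}
${\bb L}(X)$ is the Browder--Quinn spectrum of $X$ with compact supports and decoration $-\infty$. In degrees at most $1$, ${\bb K}(X)$ is the corresponding stratified $K$-theory. These identifications respect open inclusions, restrictions and Rothenberg maps.
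\end{lemma}

\begin{proof}
A Browder--Quinn cycle \cite{BQ,We} is a normal map $N'\to N$, an equivalence on the boundary, together with a map $N\to X$. Both maps are transverse: the link fibrations, and the normal data along them, are pulled back. For $x\in X$, let $C(N)_x$ be the chain complex of the homotopy fibre at $x$ of the corresponding pure stratum of $N$.

Transversality has three consequences. The complex $C(N)_x$ is functorial in exit paths. The fundamental classes of the pure strata fit together into a class in $\Gamma_c(X;C(N))$, relative to the boundary. The stable Umkehr maps of the pure strata fit together into a map of functors.

Apply Ranicki's quadratic construction \cite{R1} at each $x$ and evaluate on this class. We get a quadratic structure, for the pairing $B$, on the cone of the Umkehr map $C(N)\to C(N')$. On each stratum it is the usual quadratic signature, so it is Poincar\'e. The same construction on ads gives a map of spectra, compatible with open inclusions and with the fibrations for closed unions of strata.

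If $X$ is a single connected stratum, ${\mc B}(X)$ is the category of perfect $C_*(\Omega X)$-modules. The map is then Ranicki's identification of geometric and algebraic surgery obstructions. The general case follows by induction on the strata. Since the Verdier sequences split, ${\bb K}(X)$ is the sum of the $K$-theories of the strata, and the torsion of the cone is the sum of the torsions on the strata. So the comparison respects the decoration $s$, and the lower decorations follow by crossing with tori.
\end{proof}

Weinberger's classification theorem (\cite{We}, Chapter 6; see also \cite{HW}) can now be stated as follows.

\medskip

\noindent{\bf Classification Theorem}
{\it Let $X$ be compact, with all strata of dimension at least $5$. Consider the assembly maps
\[
\hocolim_O{\bb L}(O)\to{\bb L}(X),\qquad \hocolim_O{\bb K}(O)\to{\bb K}(X),
\]
taken over charts. Let ${\mc S}^{-\infty}(X)$ be the fibre of the first and $Wh(X)$ the cofibre of the second. Then ${\mc S}(X)$ is the fibre of the Rothenberg map from ${\mc S}^{-\infty}(X)$ to the (suitably shifted) $\Z_2$-Tate spectrum of $Wh(X)_{\le1}$.

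This is natural for restriction to closed unions of strata. Relative to such a union $Z$, the same holds with $X-Z$ in place of $X$, and only the strata outside $Z$ need have dimension at least $5$.}

\medskip

The next lemma takes the place of the product formula of \cite{CWY1}. Let $F\subset X$ be a component of the fixed set, of dimension $n\ge5$. Let ${\mc U}$ be a family of charts centered on $F$ that contains a neighborhood basis of each point of $F$. For $O\in{\mc U}$ we have ${\mc B}(O\cap F)={\rm Perf}(\Z)$, and the duality of the shifted pairing $\Sigma^nB$ preserves the free abelian groups in degree $0$.

\begin{lemma}\label{criterion}
Suppose there are additive $\infty$-categories with duality ${\mc A}(O)$, functorial in $O\in{\mc U}$, such that inclusions induce equivalences. Suppose there are natural additive duality preserving functors ${\mc A}(O)\to({\mc B}(O),\Sigma^nB)$, such that restriction to $O\cap F$ identifies the homotopy category of ${\mc A}(O)$ with the category of finitely generated free abelian groups. Then ${\mc S}(X)\to{\mc S}(F)$ has a section, which leaves the other components of the fixed set unchanged.
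\end{lemma}

\begin{proof}
Work relative to the components of strata whose closures miss $F$. Let $X_0$ be their complement, which contains every $O\in{\mc U}$.

The stable hull $\hat{\mc A}(O)$ of ${\mc A}(O)$ is the category of perfect modules over a connective ring spectrum with $\pi_0=\Z$. The nerve of ${\mc U}$ is homotopy equivalent to $F$ (\cite{Lu1}, Theorem A.3.1), so these categories form a local system on $F$. Let $\hat{\mc A}(F)$ be its colimit among idempotent complete stable categories with duality. It maps to ${\mc B}(X_0)$.

The category $\hat{\mc A}(F)$ is generated by one object. Its endomorphism spectrum $R$ is the homotopy colimit over $\Omega F$ of mapping spectra in $\hat{\mc A}(O)$. The same description, for the categories ${\mc B}(O\cap F)$, gives ${\mc B}(F)$ and $C_*(\Omega F)$. Hence $R$ is connective, and $R\to C_*(\Omega F)$ is an isomorphism on $\pi_0$. By the algebraic $\pi$-$\pi$ theorem, the composites
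\[
\hat{\mc A}(O)\to{\mc B}(O)\to{\mc B}(O\cap F),\qquad
\hat{\mc A}(F)\to{\mc B}(X_0)\to{\mc B}(F)
\]
are equivalences on ${\bb L}$ and on ${\bb K}_{\le1}$.

Apply the recipe of the classification theorem to the diagram $\hat{\mc A}(O)\to\hat{\mc A}(F)$. It yields a spectrum mapping to ${\mc S}(X,\text{rel }X-X_0)$, and the further map to ${\mc S}(F)$ is an equivalence.
\end{proof}

\section{Proofs of Theorems}

We begin with the main theorem. Put $V=\sigma\oplus\sigma'$, $n=\dim F$ and $d_H=\dim\sigma^H=\dim\sigma'^H$. Fix an equivariant homotopy equivalence $e\colon S(\sigma)\to S(\sigma')$. A subscript $H$, as in $V_H$, denotes the points whose isotropy group is exactly $H$.

Call an isotropy group $H$ of $V$ {\em special} if $WH=NH/H$ is finite. In that case every $(G/K)^H$ is finite (\cite{Br}, II.5.7). So only finitely many isotropy groups $K$ properly contain $H$, and they are all special. Each $V^K$ is a proper subspace of $V^H$, so $d_K\le d_H-2$. It follows that $V_H$ is simply connected, and that $\sigma_H$ and $\sigma'_H$ are nonempty and connected.

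An element $g\in NH$ acts on $\sigma^H$ with fixed subspace of even codimension, so it preserves orientation. We may therefore orient the spaces $\sigma^H$ compatibly with conjugation. Orient $\sigma'^H$ by means of $e$. This orients $V^H$.

Choose an equivariant open embedding $\R^n\times V\to M$ around a point of $F$. By normal orientability, it determines an orientation normal to $F$ in $M^H$ for each special $H$. Call such an embedding {\em admissible} if it preserves all these normal orientations. A small admissible embedding can be translated along $F$ inside any linear chart. As $F$ is connected, every point of $F$ has a neighborhood basis of images of admissible embeddings. Let ${\mc U}$ be the resulting family of charts in $M/G$, and write $\tilde O\subset M$ for the preimage of $O\in{\mc U}$.

For a sheaf $P$ on $O$ and special $H$, pull $P$ back to $\tilde O^H$ and put
\[
\Phi_H(P)=\Gamma_c(\tilde O^H;P).
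\]
Under restriction and conjugation these complexes form a diagram $\Phi(P)$. The direct image of $\Z$ under $\tilde O^H\to O$ is constructible, so $\Phi(P)=\Phi(P^\sharp)$ by \eqref{refl}. On the Euclidean space $\tilde O^H$, the pullback of $P$ has a universal map to a constant sheaf $\Psi_H(P)$. By \eqref{refl} for the trivial stratification,
\[
\Phi_H(P)=\Psi_H(P)\otimes\Gamma_c(\tilde O^H;\Z).
\]
Put $\Lambda_H(P)=\pi_{d_H}\Psi_H(P)$. All of this is natural for inclusions in ${\mc U}$.

A {\em half} of $O$ is the image $A$ of $\R^n\times\sigma$ or $\R^n\times\sigma'$ under a given admissible embedding into $\tilde O$. We abbreviate $[A/G]$ to $[A]$. Then $\Phi_H[A]=C^*_c(A^H)$, and $\Psi_H[A]$ is $\Z$ in degree $d_H$, with generator given by the orientation of the complementary factor. So a map $a\colon[A_1]\to[A_2]$ between halves has an integer {\em degree} $\deg_Ha$ for each special $H$.

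\begin{lemma}\label{local}
Let $\tilde O=\R^n\times V$, $A=\R^n\times\sigma$ and $A'=\R^n\times\sigma'$. For constructible $Q$,
\[
\map([A],Q)\simeq\Gamma_c(\sigma'/G;Q)\simeq\Sigma^nB([A'],Q).
\]
Hence $[A]$ and $[A']$ are compact. They are dual under the class $\phi^0$ given by $\Z_{A/G}\otimes\Z_{A'/G}=\Z_{\R^n}$ and the orientation of $\R^n$.
\end{lemma}

\begin{proof}
The left side is the fibre of $\Gamma(O;Q)\to\Gamma(O-A/G;Q)$. Scale the coordinates in $\R^n\times\sigma$ down to zero. This retracts $(O,O-A/G)$ onto $(\sigma'/G,(\sigma'-0)/G)$, and it preserves orbit types until the last moment. So it does not change the sections of $Q$. On the cone $\sigma'/G$, sections supported at the vertex agree with compactly supported sections. This proves the first equivalence. The second is \eqref{refl} and the K\"unneth formula. The composite is given by restricting a map $\Z_{A/G}\to Q$ to $A'/G$, that is, by $\phi^0$.
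\end{proof}

The next lemma is the key step. Its two halves may come from unrelated embeddings, and this is how monodromy is handled.

\begin{lemma}\label{hopf}
Let $A_1$ and $A_2$ be halves of $O$. Then $\map([A_1],[A_2])$ is connective, and a map is determined up to homotopy by its degrees. There is a map with all degrees equal to $1$, and it is an equivalence.
\end{lemma}

\begin{proof}
Inclusions in ${\mc U}$ induce equivalences of categories, and the roles of $\sigma$ and $\sigma'$ are symmetric. So we may restrict to the chart of $A_1$ and assume that $A_1$ is the half $A$ of Lemma \ref{local}. Let $Q$ be the restriction of $[A_2]$.

On the stratum of type $H$, the sheaf $[A_2]$ is the reflection of the constant sheaf on a submanifold of codimension $d_H$. Its stalks are the relative chains of the homotopy fibres of the stratum and of the complement of that submanifold. By the Thom isomorphism, $\pi_kQ$ vanishes on this stratum for $k<d_H$. If $H$ is special, then $V_H$ is simply connected and $\sigma_H,\sigma'_H$ are connected. So on $V_H$ the map $Q\to\Psi_H(Q)$ identifies $\pi_{d_H}Q$ with $\Lambda_H(Q)=\Z$, on which $WH$ acts trivially.

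Filter $O$ by closed sets $Z_i$, adding one orbit type at a time, starting from $F$. Let $Q_i$ be $Q|_{Z_i}$ extended by zero, and put $E_i=\map([A],Q_i)$. Suppose the type added at step $i$ is $H$. By Lemma \ref{local}, the fibre of $E_i\to E_{i-1}$ is
\[
\Gamma_c(\sigma'_H/WH;Q).
\]
The manifold $\sigma'_H/WH$ is empty or has dimension $d_H-\dim WH$. So this fibre has no homotopy below degree $\dim WH$. Thus every $E_i$ is connective, $\pi_0E_i\to\pi_0E_{i-1}$ is onto, and it is bijective unless $H$ is special.

Suppose $H$ is special. Then $\pi_0$ of the fibre is $H^{d_H}_c(\sigma'_H/WH;\Z)=\Z$. The degree at $H$ is computed by
\[
\Gamma_c(\sigma'/G;Q_i)\to\Gamma_c(\sigma'^H;Q)\to\Gamma_c(\sigma'^H;\Psi_HQ).
\]
The generator is the class of a point, and it pulls back to $|WH|$ points, all with the same sign. So it has degree $\pm|WH|$ at $H$. By induction on $i$, maps are determined by their degrees. Moreover, any element of $\pi_0E_{i-1}$ lifts to $\pi_0E_i$, and the degree of the lift at $H$ can be changed by any multiple of $|WH|$.

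To construct a map with all degrees $1$, it now suffices to prove the following: if $a\in\pi_0E_i$ has degree $1$ at every isotropy group $K\supsetneq H$, then
\begin{equation}\label{cong}
\deg_Ha\equiv1\pmod{|WH|}.
\end{equation}
The two embeddings, together with $e$ if necessary, give an equivariant proper homotopy equivalence $A\to A_2$. It induces an equivalence of diagrams $\theta\colon\Phi(Q)\to\Phi[A]$. Both embeddings are admissible, so the orientations they give to $\tilde O^K$ differ by a sign independent of $K$. After multiplying $\theta$ by this sign, $b=\theta\circ\Phi(a)$ is a self-map of the diagram $C_c^*(A^K)$, $K\supseteq H$, and it acts on cohomology by $\deg_Ka$.

Let $A^{>H}$ be the union of the $A^K$ with $K\supsetneq H$. By Mayer--Vietoris, $b$ acts on $C^*_c(A^{>H})$. Its Lefschetz number there is an integer combination of those on the $A^K$, with coefficients that do not depend on $b$. So it equals the Lefschetz number of the identity.

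The fibre of $C_c^*(A^H)\to C_c^*(A^{>H})$ is $C_c^*(A_H)$. This is a perfect $\Z[WH]$-complex, because $WH$ acts freely on $A_H$. Any equivariant self-map of such a complex has Lefschetz number divisible by $|WH|$. Hence $b$ and the identity have congruent Lefschetz numbers on $A^H$, which is \eqref{cong}.

Finally, choose maps with all degrees $1$ in both directions. Their composites have the degrees of the identity, so they are homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We construct the categories required by Lemma \ref{criterion}.

An object of ${\mc A}(O)$ is a pair $(P,t)$. Here $P\in{\mc B}(O)$, and $t$ is a family of isomorphisms $t_H\colon\Lambda_G(P)\to\Lambda_H(P)$, one for each special $H$. We require $(P,t)$ to be isomorphic to a finite sum of halves, on which $t$ matches the chosen generators. The morphisms are the components of the mapping spaces of ${\mc B}(O)$ that commute with $t$.

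By Lemma \ref{hopf}, all halves are isomorphic in ${\mc A}(O)$, and the homotopy classes of endomorphisms of a half are the integers. So $\Lambda_G$, which is restriction to $F$, identifies the homotopy category with finitely generated free abelian groups. An inclusion in ${\mc U}$ takes halves to halves, and so induces an equivalence.

It remains to define the duality. Let $(P,t)$ and $(Q,t')$ be objects, and let $\phi\in\pi_0\Sigma^nB(P,Q)$. Pull $\phi$ back to $\tilde O^H$ and map $P$ and $Q$ to their constant sheaves. This gives
\[
\phi_H\in\Lambda_H(P)\otimes\Lambda_H(Q)\otimes H_c^{n+2d_H}(\tilde O^H).
\]
The normal orientation identifies the last factor with $H^n_c(O\cap F)$, naturally in $O$. Define a pairing on ${\mc A}(O)$ to be the union of those components of $\Omega^\infty\Sigma^nB(P,Q)$ for which
\[
\phi_H=(t_H\otimes t'_H\otimes1)\phi_G\quad\text{for all special }H.
\]
Interchanging $P$ and $Q$ transposes $\phi_H$ and multiplies it by $(-1)^{d_H}=1$. So these components are preserved by the interchange. The pairing therefore inherits the symmetry of $B$, and it is natural in $O$.

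The class $\phi^0$ of Lemma \ref{local} lies in this pairing. Indeed, $\phi^0_H$ is given by the product of the Thom classes of $A^H$ and $A'^H$, which is the Thom class of $\R^n$ in $\tilde O^H$. So every $\phi^0_H$ is the chosen generator. By Lemma \ref{local}, the rule $a\mapsto(a\otimes1)\phi^0$ is an equivalence $\map([A],Q)\to\Sigma^nB(Q,[A'])$. It takes the maps that commute with the $t$'s exactly to the components just selected.

Since $[A]\cong[A']$ generates ${\mc A}(O)$, the pairing is perfect and ${\mc A}(O)\to{\mc B}(O)$ preserves duality. Lemma \ref{criterion} completes the proof.
\end{proof}

For Remark 1, apply Lemma \ref{criterion} after deleting a small closed chart centered on $F$. The new action is then unchanged near a point of $F'$, and local linearity follows from homogeneity, as in \cite{CWY1}, \S4.

For Remark 2, let $H$ be a maximal proper isotropy group of $V$. Then $WH$ acts freely on $S(\sigma^H)$, so the stratum of type $H$ has dimension at least $n+d_H+1\ge n+3$. Hence all the strata adjacent to $F$ are high dimensional. The obstruction to surgery on them relative to $F'$ is the image of $F'$ under the boundary map of the algebraic structure sets. The section constructed above shows that this boundary map is zero.

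\medskip

We turn to necessary conditions.

\begin{lemma}\label{nec}
Let $Y=S(\rho)/G$. Suppose $(F',F)$ lies in the image of ${\mc S}^G(F\times S(\rho\oplus\R))$. Then $F'\times Y$ vanishes in the fibre of the assembly map ${\bb H}(F;{\bb L}(Y))\to{\bb L}(F\times Y)$. In particular, if $\rho$ has replacement, then the products of $Y$ with the Milnor and Kervaire problems vanish in $\pi_*{\bb L}(Y)$.
\end{lemma}

\begin{proof}
The orbit space is $F\times\Sigma Y$. For open $U\subset F$ there is a natural fibration
\[
{\bb L}(U\times\Sigma Y)\to{\bb L}(U)\oplus{\bb L}(U)\to{\bb L}(U\times Y),
\]
whose second map is the difference of the two products with $Y$. Pass to the fibres of the assembly maps over $F$. Forgetting control along $\Sigma Y$ maps ${\mc S}(F\times\Sigma Y)$ to the first term. This proves the first assertion.

For the second, take $F=S^a\times S^3$ with $a=4$ or $6$. The fibre of assembly is then reduced homology. Its summand coming from $S^3$ shows that $\times Y\colon L_a(\Z)\to\pi_a{\bb L}(Y)$ is zero.
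\end{proof}

Let $\Pin(2)$ be the normalizer of the circle in $S^3$.

\begin{lemma}\label{congruences}
Let $H$ be normal in $K\subset G$.
\begin{enumerate}
\item Suppose $\rho\ominus\rho^K$ is zero or has replacement. If $K/H$ is $\Z_2$ or $S^1$, then $\dim\rho^H\equiv\dim\rho^K$ mod $4$.
\item Suppose this hypothesis holds for all subgroups of $G$. If $K/H=\Pin(2)$ has center $J/H$, then $\dim\rho^H\equiv\dim\rho^J$ mod $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\rho^H\ominus\rho^K$ and $Y=S(V)/K$. Then $Y$ is a closed union of strata in $S(\rho\ominus\rho^K)/K$. By Lemma \ref{nec} and restriction, its products with the Milnor and Kervaire problems vanish.

For $\Z_2$ we have $Y=\R P^{c-1}$. Its product with the Kervaire problem is nonzero unless $4$ divides $c$. For odd $c$ it has Arf invariant one, and for $c\equiv2$ mod $4$ it has nonzero codimension one Arf invariant (\cite{HMTW}; compare \cite{CWY1}, Theorems 3 and 4). Decorations play no role for these fundamental groups.

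For $S^1$, the space $Y$ is a weighted projective space, and so a rational homology manifold. The difference of the signatures of source and target is an invariant of stratified normal cobordism over $Y$. If $\dim_{\bb C}V$ is odd, it is $\pm8$ on the product with the Milnor problem. This proves (1).

For (2), let $\Pi=\Pin(2)$, and write $V=V_+\oplus V_-$ according to the action of $-1\in\Pi$. The space $V_-$ is quaternionic, of real dimension $4m$. We must show that $m$ is even.

By (1), all fixed subspaces of $V$ have dimension divisible by $4$. Since $\dim\Pi=1$, the singular part of the fixed set of an isotropy group has codimension at least $3$. So each pure stratum of $Y$ has as fundamental group the group of components of a Weyl group in $\Pi$, which is $\Z_2$.

Take coefficients in ${\bb F}_2$, and in ${\bb F}_4$ with its nontrivial involution. The trace gives an isomorphism $L_*({\bb F}_4)\to L_*({\bb F}_2)$, taking the rank one form to the form of Arf invariant one. Quadratic $L$-theory is unchanged on dividing by a nilpotent ideal \cite{Wa2}, so the trace is an isomorphism on each stratum of $Y$, and hence on $Y$. The group rings involved are finite local rings, so there is no negative $K$-theory.

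It follows that the product of $Y$ with the rank one form over ${\bb F}_4$ is null-cobordant. Therefore the class of the constant sheaf in $K_0({\mc B}(Y)\otimes{\bb F}_4)$ has the form $x\pm Dx$.

Let $Y^\circ=(S(V)-S(V_+))/\Pi$, and let $\epsilon(P)$ be the Euler characteristic of $\Gamma_c(Y^\circ;P)$. We claim that $\epsilon(Dx)\equiv\epsilon(x)$ mod $2$. The group $K_0$ is generated by the objects $[O]$, so we must compare $\epsilon[O]=\chi_c(O\cap Y^\circ)$ with $\epsilon[y]$. Let $I$ be the isotropy group at $y$.

If $y\in Y^\circ$, then $I$ has odd order and both numbers are $\pm1$. Otherwise $\epsilon[y]=0$. In that case $O\cap Y^\circ$ maps to $S(V_-)/I$, and its fibres are quotients of one vector space by groups of odd order. So $\epsilon[O]=\pm\chi(S(V_-)/I)$. This is $0$ if $I$ is finite, and $\pm2m$ if $I$ is the circle. The claim follows, and so $\chi_c(Y^\circ)$ is even.

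On the other hand $Y^\circ\cong(V_+\times S(V_-))/\Pi$, which gives $\chi_c(Y^\circ)=\pm\chi(S(V_-)/\Pi)$. The last space is the quotient by a free involution of a weighted projective space of Euler characteristic $2m$. So $\chi_c(Y^\circ)=\pm m$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $\rho$ is twice a complex representation, so is each $\rho\ominus\rho^K$, and the main theorem applies.

Suppose $G$ is a torus and $\rho$ has replacement. Let $m(\lambda)$ be the multiplicity in $\rho$ of the plane with weights $\pm\lambda$. Lemma \ref{congruences}(1), with $K=G$ and $H=\ker\lambda$, says that $\sum_{k\ge1}m(k\lambda)$ is even for each $\lambda\ne0$. By downward induction, every $m(\lambda)$ is even.

Now let $G$ be connected, and assume the hypothesis for all subgroups. The congruences of Lemma \ref{congruences} are additive, and they hold for twice any complex representation. Remove from $\rho$ the largest summand of that form. The remainder $\tau$ satisfies the congruences. Its irreducible summands of real type have multiplicity at most $3$, and the others have multiplicity at most $1$.

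Suppose $\tau\ne0$. Let $T$ be a maximal torus, and let $\lambda$ be a dominant weight of $\tau\otimes{\bb C}$ of maximal length. Its multiplicity $\mu$ is that of the irreducible representation with highest weight $\lambda$. Thus $\mu\le3$, and $\mu=1$ if that representation is not self-dual.

Put $H=\ker\lambda\subset T$. The circle $T/H$ acts with weight one on $E=\tau^H\ominus\tau^T$, which has dimension $2\mu$. By (1), $\mu=2$. So the representation is self-dual, and the longest element $w$ of the Weyl group takes $\lambda$ to $-\lambda$.

Let $K\subset NT$ be the preimage of $\{1,w\}$. Then $K/H$ is $\Pin(2)$ or $O(2)$. In the first case $\dim\tau^H-\dim\tau^J=\dim E=4$, which contradicts (2). In the second case, let $L/H$ be generated by a reflection. It negates a plane in $E$, so
\[
\dim\tau^H-\dim\tau^L=2+(\dim\tau^T-\dim\tau^K).
\]
This contradicts (1) for $L/H$ and $K/T$. Hence $\tau=0$.
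\end{proof}

\section{A Product that Obstructs Replacement}

Let $Q$ be the quaternion group of order $8$. The product of $S^3/Q$ with the Kervaire problem is nonzero in $L^h$ \cite{CS}, but vanishes in $L^p$. This is why it does not obstruct topological replacement. We show that the product survives if the Kervaire problem is exchanged for one of Cappell's elements over the infinite dihedral group \cite{Ca}. It is detected by pairing an Arf invariant with a de Rham invariant, a pairing familiar from \cite{MS}.

\begin{proof}[Proof of Theorem 2]
Let $F=\R P^5\#\R P^5$, with fundamental group $\pi=\langle g,h\mid g^2,h^2\rangle$. Let $x\in L_6(\Z\pi)$ be represented by the quadratic form
\[
\psi=\begin{pmatrix}g&1\\0&h\end{pmatrix},
\]
and let $F'\in{\mc S}(F)$ be its Wall realization. The group $G$ contains $Q$, and $\rho|_Q={\bb H}^m$ with $m$ odd. Put $Y=S^{4m-1}/Q$.

Suppose $(F',F)$ can be realized. By Lemma \ref{nec} and the covering transfer from $G$ to $Q$, the element $x\times Y\in L_1^{-\infty}(\Z[\pi\times Q])$ lies in the image of assembly. Since $B\pi=B\Z_2\vee B\Z_2$, it is then a sum of elements induced from $\langle g\rangle\times Q$ and $\langle h\rangle\times Q$. We construct a homomorphism that vanishes on such elements but not on $x\times Y$.

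Let $R=\Z[\omega]$, where $\omega^2+\omega+1=0$, with the {\em trivial} involution. Let $k$ be its fraction field, and note that $R/2={\bb F}_4$. The group $Q$ preserves the standard symplectic form on $E=R^2$, acting by
\[
i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
j=\begin{pmatrix}\omega&\omega^2\\\omega^2&-\omega\end{pmatrix}.
\]

For $a\in R$, let $\Lambda_a$ be the symmetric hyperbolic form with standard basis $e_1,f_1,e_2,f_2$. Let $g$ and $h$ act on it by the reflections in
\[
v=e_1+f_1,\qquad w_a=ae_1+e_2+f_2.
\]
Both vectors have square $2$, and $(v,w_a)=a$. Tensoring with $\Lambda_a\otimes E$ defines
\[
\Theta_a\colon L_1^{-\infty}(\Z[\pi\times Q])\to L_3^{-\infty}(R)=L_3(R).
\]
The isometry that fixes $e_1,e_2$ and sends $f_1\mapsto f_1-ae_2$, $f_2\mapsto f_2+ae_1$ takes $w_0$ to $w_a$. So $\Lambda_a$ and $\Lambda_0$ are isomorphic over $\langle g\rangle$, and also over $\langle h\rangle$. Hence $\Theta_\omega-\Theta_0$ vanishes on the image of assembly.

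The element $\Theta_a(x\times Y)$ is the product of the quadratic form $x\otimes\Lambda_a$ with the symmetric complex $C_*(Y;E)$. Modulo $2$, the first factor is the quadratic function
\[
q_a(u,u')=(u,v)^2+(u,u')+(u',w_a)^2
\]
on $(\Lambda_a/2)^2$. Evaluating on a pair of dual bases of $\Lambda_a$ shows that its Arf invariant is $(v,w_a)^2=a^2$.

The homology of the second factor is killed by $2$, since the center of $Q$ acts on $E$ by $-1$. Its middle group is $H_{2m-1}(Q;E)$, which is $H_1(Q;E)$ because $m$ is odd. To compute it, use the presentation $\langle i,j\mid ijij^{-1},\,jiji^{-1}\rangle$. Let $N$ be the $2\times2$ matrix with all entries $1$. Modulo $2$ we have $i=1+N$ and $j=1+\omega^2N$, so the second boundary map is
\[
\begin{pmatrix}1+ij&i-1\\j-1&1+ji\end{pmatrix}
\equiv\begin{pmatrix}\omega&1\\\omega^2&\omega\end{pmatrix}\otimes N.
\]
This has rank $2$ over $k$ and rank $1$ over ${\bb F}_4$. So $H_1(Q;E)\cong{\bb F}_4$. Every element of ${\bb F}_4$ is a square, so a suitable generator has self-linking $\frac12$.

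A Poincar\'e complex over $R$ with torsion homology is cobordant to its middle linking form. Thus $\Theta_a(x\times Y)$ is the image of the quadratic linking form $\frac12q_a$ in the localization sequence \cite{R2}
\[
L_0(k)\to L_0(R,R-0)\to L_3(R).
\]
The middle term is the Witt group of split quadratic linking forms $\mu\colon T\to k/R$. The Gauss sum
\[
\gamma(T,\mu)=|T|^{-1/2}\sum_{t\in T}\exp\left(2\pi\sqrt{-1}\,\Tr_{k/{\bb Q}}\frac{\mu(t)}{\sqrt{-3}}\right)
\]
is a homomorphism on this group.

Suppose $\mu$ is the boundary of a quadratic $R$-lattice $q$. The integral form $\Tr(q/\sqrt{-3})$ has the same dual lattice, since $\sqrt{-3}$ generates the different. It has signature zero, since $k$ has no real place. By Milgram's formula (\cite{MH}, Appendix 4), $\gamma=1$. So $\gamma$ is well defined on the image of $L_0(R,R-0)$ in $L_3(R)$.

Finally $\sqrt{-3}\equiv1$ mod $2$, so $\gamma(\frac12q_a)=(-1)^{{\rm tr}(a^2)}$, where ${\rm tr}$ is the trace from ${\bb F}_4$ to ${\bb F}_2$. This is $-1$ for $a=\omega$ and $+1$ for $a=0$. Hence $(\Theta_\omega-\Theta_0)(x\times Y)\ne0$, and $(F',F)$ cannot be realized.
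\end{proof}

\begin{thebibliography}{HMTW}

\bibitem[BGT]{BGT} A. Blumberg, D. Gepner, G. Tabuada, A universal characterization of higher algebraic $K$-theory, {\em Geom. Topol.} 17 (2013).

\bibitem[Br]{Br} G. Bredon, {\em Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[BQ]{BQ} W. Browder, F. Quinn, A surgery theory for $G$-manifolds and stratified sets, in {\em Manifolds, Tokyo 1973}.

\bibitem[C+]{C9} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, Hermitian $K$-theory for stable $\infty$-categories I--III, arXiv:2009.07223--2009.07225.

\bibitem[Ca]{Ca} S. Cappell, On connected sums of manifolds, {\em Topology} 13 (1974).

\bibitem[CS]{CS} S. Cappell, J. Shaneson, A counterexample on the oozing problem for closed manifolds, in Lecture Notes in Math. 763, 1979.

\bibitem[CW]{CW} S. Cappell, S. Weinberger, Replacement of fixed sets and of their normal representations in transformation groups of manifolds, in {\em Prospects in Topology}, Ann. of Math. Studies 138, 1995.

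\bibitem[CWY1]{CWY1} S. Cappell, S. Weinberger, M. Yan, Replacement of fixed sets for compact group actions: The $2\rho$ theorem, arXiv:0909.5002.

\bibitem[CWY2]{CWY2} S. Cappell, S. Weinberger, M. Yan, Topological classification of multiaxial $U(n)$-actions, {\em J. Eur. Math. Soc.} 17 (2015).

\bibitem[tD]{tD} T. tom Dieck, {\em Transformation Groups}, de Gruyter, 1987.

\bibitem[FJ]{FJ} F. T. Farrell, L. Jones, A topological analogue of Mostow's rigidity theorem, {\em J. Amer. Math. Soc.} 2 (1989).

\bibitem[HMTW]{HMTW} I. Hambleton, R. J. Milgram, L. Taylor, B. Williams, Surgery with finite fundamental group, {\em Proc. London Math. Soc.} 56 (1988).

\bibitem[HW]{HW} B. Hughes, S. Weinberger, Surgery and stratified spaces, arXiv:math/9807156.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\em Sheaves on Manifolds}, Springer, 1990.

\bibitem[LR]{LR} W. L\"uck, A. Ranicki, Surgery transfer, in Lecture Notes in Math. 1361, 1988.

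\bibitem[Lu1]{Lu1} J. Lurie, {\em Higher Algebra}, 2017.

\bibitem[Lu2]{Lu2} J. Lurie, {\em Algebraic $L$-theory and Surgery}, lecture notes, 2011.

\bibitem[MH]{MH} J. Milnor, D. Husemoller, {\em Symmetric Bilinear Forms}, Springer, 1973.

\bibitem[MS]{MS} J. Morgan, D. Sullivan, The transversality characteristic class and linking cycles in surgery theory, {\em Ann. of Math.} 99 (1974).

\bibitem[PT]{PT} M. Porta, J.-B. Teyssier, Topological exodromy with coefficients, arXiv:2211.05004.

\bibitem[R1]{R1} A. Ranicki, The algebraic theory of surgery I, II, {\em Proc. London Math. Soc.} 40 (1980).

\bibitem[R2]{R2} A. Ranicki, {\em Exact Sequences in the Algebraic Theory of Surgery}, Princeton, 1981.

\bibitem[Wa1]{Wa1} C. T. C. Wall, {\em Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem[Wa2]{Wa2} C. T. C. Wall, On the classification of Hermitian forms III, {\em Invent. Math.} 19 (1973).

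\bibitem[We]{We} S. Weinberger, {\em The Topological Classification of Stratified Spaces}, Univ. of Chicago Press, 1994.

\bibitem[WY]{WY} S. Weinberger, M. Yan, Equivariant periodicity for compact group actions, {\em Adv. Geom.} 5 (2005).

\end{thebibliography}

\end{document}
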